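\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{adjustbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{{\rm G}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fru}{\mathfrak{u}}
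\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\aff}{\mathfrak{aff}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\title[Closed G$_2$-structures with a non-solvable transitive group]{Closed G$_{\mathbf2}$-structures on homogeneous spaces of non-solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all seven-dimensional non-solvable Lie algebras, unimodular or not, that carry a closed G$_2$-structure.
We then allow arbitrary isotropy, and prove that a simply connected homogeneous manifold with an invariant closed G$_2$-structure is either a solvable Lie group or belongs to an explicit list.
In particular, it is diffeomorphic to $\R^7$, $S^3\times\R^4$ or $S^2\times\R^5$.
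As an application, a locally homogeneous G$_2$-structure on a compact manifold is never exact.
\end{abstract}
\maketitle

\section{Introduction}
A $\G_2$-structure on a 7-manifold $M$ can be described as a 3-form $\f$ such that $\iota_v\f\W\iota_v\f\W\f\neq0$ for all nonzero tangent vectors $v$.
It determines an orientation and a Riemannian metric $g_\f$. The structure is {\em closed} if $d\f=0$, and {\em exact} if $\f=d\beta$ for a 2-form $\beta$.
We call $(M,\f)$ {\em homogeneous} if the group $\Aut(M,\f)$ of diffeomorphisms preserving $\f$ is transitive, and {\em locally homogeneous} if its universal cover is homogeneous.

Left-invariant forms on Lie groups have been a main source of closed $\G_2$-structures since the example of Fern\'andez \cite{Fer}.
The Lie algebras carrying them are known in the nilpotent case \cite{CoFe}, in the almost abelian case \cite{Fre}, and in the unimodular case with non-trivial center \cite{FRS}.

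Non-solvable examples were discovered by Fino and Raffero \cite{FiRa}. They classified the non-solvable Lie algebras with a closed $\G_2$-structure that are unimodular or have trivial Levi decomposition.
In all of their examples the algebra is unimodular and the Levi factor is $\frsl(2,\R)$.

Less is known when the isotropy is non-trivial.
Podest\`a and Raffero \cite{PoRa2} settled the case of a reductive transitive group.
Ball \cite{Bal} classified the homogeneous structures that are extremally Ricci-pinched, a class which contains Bryant's example on $({\rm SL}(2,\C)\ltimes\C^2)/{\rm SU}(2)$ \cite{Bry}.

It is an open problem whether a compact manifold can carry an exact $\G_2$-structure.
Fino, Mart\'in-Merch\'an and Raffero \cite{FMR} showed that no example arises from a left-invariant structure on a seven-dimensional Lie group.

In this paper we remove the unimodularity assumption from the main theorem of \cite{FiRa}, and we extend the classification from Lie groups to all homogeneous spaces.

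We need some notation. Structure equations are written as tuples $(de^1,\ldots,de^n)$, where $e^{ij\cdots}=e^i\W e^j\W\cdots$, and $\{e_i\}$ is the basis dual to $\{e^i\}$.
We let $V_n$ be the irreducible real module of dimension $n$ of $\frsl(2,\R)$ or, for odd $n$, of $\frsu(2)$, and we let $\HH$ be the irreducible real $\frsu(2)$-module of dimension four.
As in \cite{PoRa2}, a transitive action of a connected Lie group is {\em irreducible} if no proper connected normal Lie subgroup is transitive.
Passing repeatedly to normal subgroups shows that every homogeneous $(M,\f)$ has an irreducible transitive group of automorphisms.

\begin{MT}
Let $\f$ be a closed $\G_2$-structure on a simply connected manifold $M$. Let $\G\subseteq\Aut(M,\f)$ be a connected Lie subgroup acting transitively and irreducibly,
with Lie algebra $\frg$ and isotropy algebra $\frh$. If $\frg$ is solvable, then $\frh=0$. If it is not, then up to isomorphism one of the following holds.
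\begin{enumerate}
\item[\rm(A)] $\frh=0$, and $\frg$ is either $\frsl(2,\R)\oplus\frr$, with $\frr$ solvable, unimodular and centerless of dimension four, or one of the following Lie algebras of Table \ref{tab}:
\[
L_{7,1},\qquad L^a_{7,3}\ \mbox{ with }|a|>\tfrac23,\qquad L_{7,4},\qquad L_{7,5},\qquad L_{5,1}\oplus\aff(\R).
\]
\item[\rm(B1)] $\frg=(\frs\oplus\R T)\ltimes(V_3\oplus\R Z)$ and $\frh=\frso(2)\subset\frs$. The ideal $V_3\oplus\R Z$ is abelian, $\ad_T$ is the identity on $V_3$, and $[T,Z]=aZ$.
Either $\frs=\frsu(2)$ and $a>-1$, or $\frs=\frsl(2,\R)$ and $a<-1$.
\item[\rm(B2)] $\frg=(\frs\oplus\R\xi)\ltimes U$ and $\frh=\frso(2)\subset\frs$. The ideal $U$ is abelian, and $\xi$ acts on it by some $D\in{\rm End}_\frs(U)$.
Either $\frs=\frsu(2)$, $U=\HH$ and $\tr D\neq0$, or $\frs=\frsl(2,\R)$, $U\in\{V_2\oplus V_2,\,V_4\}$ and $D$ is arbitrary.
\item[\rm(B3)] $\frg=\frsl(2,\C)\oplus\aff(\R)$ and $\frh=\fru(1)\subset\frsu(2)\subset\frsl(2,\C)$.
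\item[\rm(B4)] $\frg=\frsl(2,\C)\ltimes\C^2$ and $\frh=\frsu(2)$.
\item[\rm(B5)] $(\frg,\frh)$ is $(\frsu(2,1)\oplus\R,\,\fru(1)\oplus\fru(1))$ or $(\frso(4,1)\oplus\R,\,\fru(2))$, with $\frh$ in the simple factor.
\end{enumerate}
Conversely, all of these pairs occur. In particular, {\rm(A)} is the complete list of seven-dimensional non-solvable Lie algebras admitting a closed $\G_2$-structure.
\end{MT}

The unimodular algebras in (A), namely $\frsl(2,\R)\oplus\frr$ and $L_{7,3}^{-2}$, are those of \cite{FiRa}. Case (B4) is Bryant's example, and (B5) comes from \cite{PoRa1,PoRa2}.
The structures in (B2) are semi-flat in the sense of Baraglia \cite{Bar}, a construction used in \cite{Bal} to describe the homogeneous extremally Ricci-pinched examples.
We have not found in the literature the non-unimodular examples in (A), those in (B1) with $a\neq0$, or the one in (B3).
The theorem classifies pairs $(\frg,\frh)$, and one manifold may arise from several pairs. It does not say which solvable Lie algebras carry closed $\G_2$-structures, and we do not address that problem.

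\begin{corollary}\label{CorTop}
A simply connected homogeneous manifold with closed $\G_2$-structure is diffeomorphic to $\R^7$, $S^3\times\R^4$ or $S^2\times\R^5$, and all three occur.
In the first two cases it is a Lie group with a left-invariant structure.
\end{corollary}

\begin{theorem}\label{ThmCpt}
Let $\f$ be a locally homogeneous closed $\G_2$-structure on a compact manifold $N$. Then $[\f]\neq0$ in $H^3(N,\R)$.
Moreover, the universal cover of $(N,\f)$ is either a space of type {\rm(B5)}, or a Lie group with a left-invariant structure whose Lie algebra is solvable or is $\frsl(2,\R)\oplus\frr$ as in {\rm(A)}.
\end{theorem}

Section \ref{SPrel} contains the criteria for existence and non-existence that we use, and the statements quoted from \cite{FiRa,PoRa2}.
Lie algebras are treated in Section \ref{SLie}. In Section \ref{SPairs} we locate the isotropy algebra with respect to a Levi decomposition,
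and Sections \ref{STriv} and \ref{SNonTriv} deal with trivial and non-trivial Levi decomposition, respectively.
The Main Theorem and Corollary \ref{CorTop} are deduced at the end of Section \ref{SNonTriv}, and Theorem \ref{ThmCpt} is proved in Section \ref{SCpt}.
Apart from the results we quote, no step needs computer algebra.

\section{Closed $\G_2$-structures on homogeneous spaces}\label{SPrel}
A 3-form $\phi$ on a seven-dimensional real vector space $V$ is {\em definite} if the symmetric map
$b_\phi(v,w)=\frac16\,\iota_v\phi\W\iota_w\phi\W\phi\in\Lambda^7V^*\cong\R$ is definite. This is an open condition, and it holds exactly when $\phi$ equals
\[
\phi_0=e^{123}+e^1\W(e^{45}+e^{67})+e^2\W(e^{46}-e^{57})-e^3\W(e^{47}+e^{56})
\]
in some basis \cite{Bry}. In that case, $\iota_x\phi$ induces a non-degenerate 2-form on $V/\R x$ for every $x\neq0$. This gives two obstructions.

\begin{lemma}\label{obstr}
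Let $\phi$ be definite and $x\neq0$. Then
\begin{enumerate}[\rm i)]
\item $\phi(x,y,\cdot)\neq0$ for all $y\notin\R x$;
\item $\iota_x\phi$ does not vanish on any five-dimensional subspace containing $x$.
\end{enumerate}
\end{lemma}

Suppose that $\phi$ vanishes on a four-dimensional subspace $C\subset V$. For $v\in V/C$ we put
\[
\omega_v\coloneqq(\iota_v\phi)|_C,\qquad Q(v)\coloneqq\omega_v\W\omega_v\in\Lambda^4C^*\cong\R,
\]
and we write $\omega_i$ for $\omega_{e_i}$. The next lemma is a version of the standard linear algebra of coassociative planes (cf.~\cite{Bar,Don}).

\begin{lemma}\label{coass}
In this situation the following hold.
\begin{enumerate}[\rm i)]
\item If $\phi$ is definite, then the quadratic form $Q$ is definite.
\item If $Q$ is definite and $0\neq\nu\in\Lambda^3(V/C)^*$, then $\phi+t\nu$ is definite for some $t\in\R$.
\item Let $V=P\oplus C$ and $\phi\in\Lambda^3P^*\oplus(P^*\otimes\Lambda^2C^*)$. Then $b_\phi(v,v)=\frac12\,\phi|_P\W Q(v)$ for $v\in P$.
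If $Q$ is definite and $b_\phi(v,v)\,b_\phi(x,x)>0$ for some $v\in P$ and $x\in C$, then $\phi$ is definite.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Q(v)=0$ with $v\notin C$, then $\iota_x\omega_v=0$ for some nonzero $x\in C$. Thus $\iota_x\phi$ vanishes on $C\oplus\R v$, and i) follows from Lemma \ref{obstr}.

If $Q$ is definite, the forms $\omega_v$ are the self-dual 2-forms of an oriented conformal structure on $C$. Hence there is a basis with $C=\langle e_4,\ldots,e_7\rangle$ and
\[
\phi=\phi_0+(c-1)\,e^{123}+\chi,\qquad \chi\in\Lambda^2\langle e^1,e^2,e^3\rangle\W\langle e^4,\ldots,e^7\rangle.
\]
Multiplying $e^1,e^2,e^3$ by $s^2$ and $e^4,\ldots,e^7$ by $s^{-1}$ turns $\phi+(s^{-6}-c)\,e^{123}$ into $\phi_0+s^3\chi$. The latter is definite for small $s$, which proves ii).

The formula in iii) follows by expanding $\iota_v\phi=\iota_v(\phi|_P)+\omega_v$. For the last claim, take the above basis with $e_1,e_2,e_3\in P$. Then $\chi=0$ and $b_\phi={\rm diag}(c,c,c,1,1,1,1)$.
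\end{proof}

Now let $M$ be simply connected, let $\f$ be a closed $\G_2$-structure on it, and let $\G\subseteq\Aut(M,\f)$ be connected and transitive.
Denote by $\frh\subset\frg$ the isotropy algebra of a point, and put $\frm=\frg/\frh$.
Invariant forms on $M$ correspond to {\em basic} elements of $\Lambda^\bullet\frg^*$, that is, to $\frh$-invariant elements of $\Lambda^\bullet\frm^*$, and $d$ corresponds to the Chevalley-Eilenberg differential.
Thus $\f$ is a closed basic 3-form that is definite on $\frm$. A subalgebra $\frg'\subseteq\frg$ generates a transitive subgroup if and only if $\frg'+\frh=\frg$.

The isotropy groups of $\Aut(M,\f)$ are compact. Therefore $\frh$ acts on $\frg$ by endomorphisms that are skew-symmetric for some inner product, and it acts faithfully on $\frm$ as a subalgebra of $\frg_2$.

\begin{lemma}\label{isot}\
\begin{enumerate}[\rm i)]
\item The eigenvalues of $X\in\frh$ on $\frm$ are $0,\pm ip,\pm iq,\pm i(p+q)$, with $p,q\geq0$. We call $(p,q,p+q)$ the {\em weights} of $X$.
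The kernel of $X\neq0$ in $\frm$ has dimension one or three, and a two-dimensional abelian subalgebra of $\frh$ fixes only a line.
\item If $\f$ is not parallel, then $\frh$ is isomorphic to $0$, $\R$, $\R^2$, $\frsu(2)$ or $\fru(2)$.
In the last two cases, $\frm$ is the sum of $\HH$ and of a three-dimensional $\frsu(2)$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Point i) holds because a maximal torus of $\G_2$ lies in ${\rm SU}(3)$. For ii), $\frh$ fixes the torsion form of $\f$, a nonzero element of $\frg_2$ \cite{Bry}.
The centralizer of such an element is a Cartan subalgebra, or a copy of $\fru(2)$ whose simple part is the $\frsu(2)$ of a root (cf.~\cite[\S2]{Bal}).
The latter acts on $\R^7$ as $\HH\oplus\R^3$ or as $\HH\oplus V_3$.
\end{proof}

We shall rely on two earlier classifications.

\begin{theorem}[{\cite[Main Theorem and \S4]{FiRa}}]\label{FR}
Let $\frg$ be a seven-dimensional non-solvable Lie algebra that is unimodular or has trivial Levi decomposition.
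It admits a closed $\G_2$-structure if and only if it is $L_{7,3}^{-2}$, or $\frsl(2,\R)\oplus\frr$ with $\frr$ solvable, unimodular and centerless.
Each such $\frr$ has an abelian ideal of dimension three.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{PoRa2}, \cite{PoRa1}}]\label{PR}
If $\f$ is not parallel and $\G$ is reductive and acts irreducibly, then $(\frg,\frh)$ is one of the two pairs in {\rm(B5)}. Both pairs occur.
\end{theorem}

\section{Non-unimodular Lie algebras with non-trivial Levi decomposition}\label{SLie}
This section covers the Lie algebras to which Theorem \ref{FR} does not apply. We name them as in \cite{FiRa,Tur}, except that we allow $a=0$ in $L^a_{7,3}$.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.4}
\adjustbox{max width=\textwidth}{
\begin{tabular}{|c|c|}
\hline
$\frg$ & $\left(de^1,\ldots,de^7\right)$ \\ \hline\hline
$L_{7,1}$ & $\left(-e^{23},e^{13},-e^{12},-e^{26}+e^{35}-e^{47},e^{16}-e^{34}-e^{57},-e^{15}+e^{24}-e^{67},0\right)$ \\ \hline
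$L^a_{7,3}$ & $\left(-e^{23},-2e^{12},2e^{13},-e^{14}-e^{25}-e^{47},e^{15}-e^{34}-e^{57},-a\,e^{67},0\right)$ \\ \hline
$L_{7,4}$ & $\left(-e^{23},-2e^{12},2e^{13},-e^{14}-e^{25}-e^{47},e^{15}-e^{34}-e^{57},-e^{45}-2e^{67},0\right)$ \\ \hline
$L_{7,5}$ & $\left(-e^{23},-2e^{12},2e^{13},-2e^{14}-2e^{25}-e^{47},-e^{26}-e^{34}-e^{57},2e^{16}-2e^{35}-e^{67},0\right)$ \\ \hline
$L_{5,1}\oplus\aff(\R)$ & $\left(-e^{23},-2e^{12},2e^{13},-e^{14}-e^{25},e^{15}-e^{34},-e^{67},0\right)$ \\ \hline
\end{tabular}}
\vspace{0.1cm}
\caption{The Lie algebras of Lemma \ref{list}. Only $L_{7,3}^{-2}$ is unimodular.}\label{tab}
\end{table}

\begin{lemma}\label{list}
Every seven-dimensional non-unimodular Lie algebra $\frg=\frs\ltimes\frr$ with non-trivial Levi decomposition appears in Table \ref{tab}.
\end{lemma}
\begin{proof}
Since $\dim\frr\geq2$, we have $\dim\frs=3$. The centralizer $\frr_0$ of $\frs$ in $\frr$ is nonzero, for otherwise $\frg$ is perfect and hence unimodular.
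So $\frr$ is $V_3\oplus\frr_0$ or $V_2\oplus\frr_0$. In the first case $V_3$ is abelian, because $\Lambda^2V_3\cong V_3$ and $\frr$ is solvable.
A generator of $\frr_0$ acts on it by a nonzero scalar, and we get $L_{7,1}$ or $L_{7,5}$.

In the second case, the two-dimensional algebra $\frr_0$ acts on $V_2$ by a character $\chi$, and $[x,y]=\det(x,y)Z$ for $x,y\in V_2$ and a fixed $Z\in\frr_0$.
If $Z=0$, choosing $e_6\in\ker\chi$ that spans an ideal of $\frr_0$ gives $L^a_{7,3}$ or $L_{5,1}\oplus\aff(\R)$.
If $Z\neq0$, the Jacobi identity yields $[Y,Z]=2\chi(Y)Z$ for $Y\in\frr_0$. Then $\chi(Z)=0$ and $\tr\ad_Y=4\chi(Y)$, so $\chi\neq0$ and $\frg\cong L_{7,4}$.
\end{proof}

The algebras $L^a_{7,3}$ and $L_{5,1}\oplus\aff(\R)$ are the members $\frg_{1,a}$ and $\frg_{0,1}$ of the family
\[
\frg_{\lambda,a}=\left(-e^{23},-2e^{12},2e^{13},-e^{14}-e^{25}-\lambda e^{47},e^{15}-e^{34}-\lambda e^{57},-a\,e^{67},0\right).
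\]

\begin{proposition}\label{threshold}
Let $2\lambda+a\neq0$. Then $\frg_{\lambda,a}$ admits a closed $\G_2$-structure if and only if $9a^2>4\lambda^2$.
\end{proposition}
\begin{proof}
Write $\frg_{\lambda,a}=\frq\ltimes\fru$, where $\frq=\frsl(2,\R)\oplus\R e_7$ and $\fru=\langle e_4,e_5,e_6\rangle$ is abelian.
Let $\f$ be closed and definite, and let $\f_k$ be its component in $\Lambda^{3-k}\frq^*\otimes\Lambda^k\fru^*$.
The differential preserves $k$, so $\f_k$ is a cocycle of $\frq$ with values in $\Lambda^k\fru^*$.
From $de^{456}=(2\lambda+a)\,e^7\W e^{456}$ we get $\f_3=0$.

The K\"unneth formula and Whitehead's lemmas give $H^2(\frq,\fru^*)=0$ and $H^1(\frq,\langle e^{46},e^{56}\rangle)=0$.
Moreover, the closed elements of $\frq^*\W e^{45}$ are the multiples of $e^{457}$. Therefore
\[
\f_2=c\,e^{457}+d(\theta\W e^6),\qquad \f_1=d\beta,\qquad \theta\in\langle e^4,e^5\rangle,\quad\beta\in\frq^*\otimes\fru^*.
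\]
We have $\theta\neq0$, since $\f(e_4,e_6,\cdot)\neq0$. Acting by an automorphism in ${\rm SL}(2,\R)$, we may assume that $\theta=e^4$. Then
\[
\f_2=c\,e^{457}-e^{146}-e^{256}+(\lambda+a)\,e^{467},
\]
and $\f$ vanishes on $C=\langle e_3,e_4,e_5,e_6\rangle$. Let $v=xe_1+ye_7$ and $\beta_{ij}=\beta(e_i,e_j)$. The brackets
\[
[v,e_3]=-2x\,e_3,\quad [v,e_5]=-(x+\lambda y)\,e_5,\quad [v,e_6]=-ay\,e_6,\quad [e_3,e_5]=[e_3,e_6]=0
\]
give $\f(v,e_3,e_5)=(3x+\lambda y)\beta_{35}$ and $\f(v,e_3,e_6)=(2x+ay)\beta_{36}$. Hence
\[
Q(v)=2\Big(c\,\beta_{36}\,y\,(2x+ay)+\beta_{35}\,\big(x-(\lambda+a)y\big)(3x+\lambda y)\Big)\,e^{3456}.
\]
In particular $Q(e_1)=6\beta_{35}\,e^{3456}$ and $Q(2e_7-ae_1)=2\beta_{35}(9a^2-4\lambda^2)\,e^{3456}$. Lemma \ref{coass} i) now forces $9a^2>4\lambda^2$.

Conversely, consider the closed form
\[
\phi=e^{457}+d\left(e^{46}+e^{14}+e^{35}+(\lambda+3a)\,e^{36}\right).
\]
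Here $de^{14}=e^{125}-e^{234}+\lambda e^{147}$, $de^{35}=3e^{135}+\lambda e^{357}$ and $de^{36}=2e^{136}+ae^{367}$. So $\phi|_C=0$, and
\begin{gather*}
\omega_1=-e^{46}+3e^{35}+2(\lambda+3a)\,e^{36},\qquad \omega_2=-e^{34}-e^{56},\\
2\omega_7-a\,\omega_1=2e^{45}+(2\lambda+3a)\,e^{46}+(2\lambda-3a)\,e^{35}.
\end{gather*}
The wedge products of these three forms make up the matrix ${\rm diag}\left(6,2,2(9a^2-4\lambda^2)\right)e^{3456}$.
If $9a^2>4\lambda^2$, the closed form $\phi+t\,e^{127}$ is definite for some $t$ by Lemma \ref{coass} ii).
\end{proof}

\begin{proposition}\label{three}
The Lie algebras $L_{7,1}$, $L_{7,4}$ and $L_{7,5}$ admit exact $\G_2$-structures.
\end{proposition}
\begin{proof}
On $L_{7,1}$, the form
\[
d(e^{45}+e^{36})=e^{146}+e^{256}+2e^{457}-e^{126}-e^{135}+e^{234}+e^{367}
\]
vanishes on $C=\langle e_3,e_4,e_5,e_6\rangle$. We have $\omega_1=e^{46}-e^{35}$, $\omega_2=e^{56}+e^{34}$ and $\omega_7=2e^{45}+e^{36}$, so that $Q={\rm diag}(2,2,4)\,e^{3456}$.
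Lemma \ref{coass} ii) applies with $\nu=e^{127}=-de^{37}$.

On $L_{7,5}$, the form
\begin{align*}
d(e^{46}-e^{24}+e^{36}-e^{15})={}&-2e^{256}-2e^{345}+2e^{467}+4e^{124}-e^{247}+4e^{136}+e^{367}\\
&+e^{235}-e^{126}-e^{134}-e^{157}
\end{align*}
vanishes on $C=\langle e_1,e_4,e_5,e_6\rangle$, and
\[
\omega_2=-2e^{56}-4e^{14}+e^{16},\qquad \omega_3=-2e^{45}-4e^{16}+e^{14},\qquad \omega_7=2e^{46}-e^{15}.
\]
Thus $Q(xe_2+ye_3+ze_7)=(16x^2-8xy+16y^2+4z^2)\,e^{1456}$, and Lemma \ref{coass} ii) applies with $\nu=e^{237}=-de^{17}$.

Finally, on $L^2_{7,3}$ we have $e^{457}=\frac12de^{45}$ and $e^{127}=-\frac12de^{27}$. So the structure found in Proposition \ref{threshold} is the differential of a 2-form $\beta$.
Let $d_s$ be the differential obtained by replacing $de^6$ with $-s\,e^{45}-2e^{67}$. It defines a Lie algebra isomorphic to $L_{7,4}$ for every $s\neq0$, and $d_s\beta$ is definite for small $s$.
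\end{proof}

\begin{remark}
The algebra $L_{7,1}$ is that of the similarity group of Euclidean 3-space. Hence $S^3\times\R^4$ carries a homogeneous, and so complete, exact $\G_2$-structure.
\end{remark}

\section{Irreducible transitive actions}\label{SPairs}
From here to the end of Section \ref{SNonTriv} we work under the hypotheses of the Main Theorem. We write $\frr$, $\frn$ and $\frz$ for the radical, the nilradical and the center of $\frg$.
For $X\in\frh\cap\frn$, the map $\ad_X$ is both skew-symmetric and nilpotent, so it vanishes. Since $\frh$ is faithful on $\frm$, every transitive action, irreducible or not, satisfies
\begin{equation}\label{hn}
\frh\cap\frn=0.
\end{equation}

\begin{lemma}\label{structure}
We have $\frh\subseteq[\frg,\frg]$ and $\frh\cap\frr=0$. In particular, $\frh=0$ if $\frg$ is solvable.
If $\frg$ is not solvable, then $\f$ is not parallel, and there is a Levi factor $\frs$ such that:
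\begin{enumerate}[\rm i)]
\item $\frh\subseteq\frs\oplus(\frz\cap[\frg,\frg])$;
\item the projection $\frk\subseteq\frs$ of $\frh$ is isomorphic to $\frh$, and $\frm\cong\frs/\frk\oplus\frr$ as a $\frk$-module;
\item $\frk$ does not project onto any simple factor of $\frs$.
\end{enumerate}
\end{lemma}
\begin{proof}
A hyperplane containing $[\frg,\frg]$ but not $\frh$ would be a transitive ideal. So $\frh\subseteq[\frg,\frg]$. As $[\frg,\frg]\cap\frr\subseteq\frn$, equation \eqref{hn} gives $\frh\cap\frr=0$.

If $\f$ is parallel, then $g_\f$ is Ricci-flat and homogeneous, hence flat \cite{AlKi}.
A Levi subgroup of $\G$ is then a compact group of Euclidean motions, and it fixes a point. The radical is therefore transitive, and $\frg=\frr$.

A completely reducible group of automorphisms of a Lie algebra preserves a Levi factor \cite{Mos1}, so we may choose $\frs$ with $[\frh,\frs]\subseteq\frs$.
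Write $X\in\frh$ as $X_\frs+X_\frr$. Then $[X_\frr,\frs]\subseteq\frs\cap\frr=0$, and $X_\frr\in[\frg,\frg]\cap\frr\subseteq\frn$.
The element $X_\frs$ acts on $\frs$ as $X$ does. It is thus a semisimple element of $\frs$, and it acts semisimply on $\frg$.
By uniqueness of the Jordan decomposition of $\ad_X$, we get $\ad_{X_\frr}=0$. This proves i), and ii) follows.
If $\frk$ projected onto a simple factor, the sum of $\frr$ and the other factors would be a proper transitive ideal.
\end{proof}

In the next two sections $\frg$ is non-solvable and $\frh\neq0$. Note that
\begin{equation}\label{dims}
\dim\frs+\dim\frr=7+\dim\frh,
\end{equation}
and that a nonzero semisimple Lie algebra of dimension at most eight has dimension $3$, $6$ or $8$.

\section{Homogeneous spaces with trivial Levi decomposition}\label{STriv}
Suppose that $[\frs,\frr]=0$. If $\frr$ is abelian, Theorem \ref{PR} applies. Exactly one further pair occurs.

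\begin{proposition}\label{PropB3}
If $[\frs,\frr]=0$ and $\frr$ is not abelian, then $(\frg,\frh)$ is the pair {\rm(B3)}. This pair admits a closed definite basic 3-form.
\end{proposition}
\begin{proof}
The subspace $\frm_0\subset\frm$ fixed by $\frh$ contains $\frr$. By Lemma \ref{isot}, $\dim\frm_0=3$ and $\frh$ is $\R$ or $\frsu(2)$.
If $\dim\frr=3$, then \eqref{dims} gives $\dim\frs\in\{5,7\}$, which is impossible. So $\frr=\aff(\R)$, $\frz=0$ and $\frh\subset\frs$.
Since $\frh$ fixes exactly a line in $\frs/\frh$, its centralizer $\mathfrak c$ in $\frs$ has dimension two if $\frh=\R$, and dimension one if $\frh=\frsu(2)$.

Let $C\subset\frs/\frh$ be the invariant complement of $\frm_0$. Some element of the isotropy group acts as $-1$ on $C$, so $\f|_C=0$.
For $Y\in\frr$, the 2-form $(\iota_Y\f)|_\frs$ is closed, because $d\f=0$ and $[Y,\frs]=0$.
By Whitehead's lemmas it equals $d\mathcal B(F(Y),\cdot)$ for a unique $F(Y)\in\frs$, where $\mathcal B$ is the Killing form (cf.~\cite[Thm.~4.1]{FiRa}).
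Invariance under $\frh$ gives $F(Y)\in\mathfrak c$. By Lemma \ref{coass} i), this 2-form has nonzero square whenever $Y\neq0$.
Thus $F$ is injective. It follows that $\frh=\R$, $\dim\frs=6$ and $F(\frr)=\mathfrak c$.

If $\frs$ is not simple, then $\mathfrak c$ contains a nonzero element of a three-dimensional factor, namely a component of a generator of $\frh$.
The corresponding 2-form has square zero, a contradiction. Hence $\frs=\frsl(2,\C)$, and $\frh$ is conjugate to a line in $\frsu(2)$.

For the converse, take complex 1-forms on $\frsl(2,\C)$ with $(d\zeta^1,d\zeta^2,d\zeta^3)=(-\zeta^{23},-2\zeta^{12},2\zeta^{13})$, and a basis of $\aff(\R)^*$ with $(dt^1,dt^2)=(0,t^{12})$.
Let $\eta={\rm Re}\,\zeta^1$, so that $\frh$ is the common kernel of $\eta,\zeta^2,\zeta^3$ in $\frs$, and let $\omega=\frac i2(\zeta^2\W\bar\zeta^2+\zeta^3\W\bar\zeta^3)$. The basic form
\[
\f=-\eta\W t^{12}+\eta\W\omega-t^2\W{\rm Re}\,\zeta^{23}+t^1\W{\rm Im}\,\zeta^{23}
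\]
equals $\phi_0$ for $(e^1,e^2,e^3)=(\eta,-t^2,-t^1)$, $\zeta^2=e^4+ie^5$ and $\zeta^3=e^6+ie^7$.
It can be written as $\eta\W\omega+d(\eta\W t^2+t^1\W{\rm Im}\,\zeta^1)$. It is closed, because $d\eta\W\omega=0$ and $d\omega$ is divisible by $\eta$.
\end{proof}

\section{Homogeneous spaces with non-trivial Levi decomposition}\label{SNonTriv}
We now assume that $[\frs,\frr]\neq0$, and we first determine $\frs$ and the $\frs$-module $\frr$.

\begin{proposition}\label{reduction}
Either $(\frg,\frh)$ is the pair {\rm(B4)}, or $\dim\frs=3$, $\dim\frh=1$, and $\frr$ is one of the modules
\[
V_3\oplus\R^2,\qquad U\oplus\R\quad\mbox{with }\ U\in\{\HH,\ V_2\oplus V_2,\ V_4\}.
\]
\end{proposition}
\begin{proof}
Suppose that $\dim\frr=2$. Then $\frr$ is irreducible, hence abelian, and $\frg$ is perfect. In particular, $\frg$ acts on $\frr$ by traceless maps.
For a basis $x,y$ of $\frr$, the equation $d\f(x,y,\cdot,\cdot)=0$ then says that $\f(x,y,\cdot)$ vanishes on $[\frg,\frg]=\frg$. This contradicts Lemma \ref{obstr}.
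So $\dim\frr\geq3$, and $\dim\frs\leq4+\dim\frh$ by \eqref{dims}. We go through the cases of Lemma \ref{isot} ii).

If $\frh=\R^2$, then $\dim\frs=6$ and $\dim\frr=3$. A six-dimensional semisimple algebra has no faithful real module of dimension three.
So $\frs=\frs_1\oplus\frs_2$, with $\frs_2$ acting trivially on $\frr$. The projection of $\frk$ to $\frs_1$ has dimension at most one, and thus $\frk\cap\frs_2\neq0$.
A nonzero element of this intersection has a five-dimensional kernel in $\frm$, against Lemma \ref{isot}.

If $\frh\supseteq\frsu(2)$, then Lemma \ref{structure} iii) shows that $\frs$ is $\frsl(2,\C)$ or is simple of dimension eight.
In the latter case $\frh=\fru(2)$ and $\dim\frr=3$, so $\frs=\frsl(3,\R)$. This is impossible, as $\frk$ must lie in a conjugate of $\frso(3)$.
In the former case $\frk$ lies in a conjugate of $\frsu(2)$, so $\frh=\frk=\frsu(2)$ and $\frs/\frk\cong V_3$. Lemma \ref{isot} gives $\frr\cong\HH$ as a $\frk$-module.
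Thus $\frr$ is the abelian ideal $\C^2$, and we obtain (B4).

If $\frh=\R$, then $\dim\frs=3$ and $\dim\frr=5$. Normalize a generator of $\frk$ so that it has weight $2$ on $\frs/\frk$.
The non-trivial modules missing from the statement are $V_2\oplus\R^3$, $V_2\oplus V_3$ and $V_5$.
The first two give the weights $(0,1,2)$ and $(1,2,2)$ on $\frm$, which Lemma \ref{isot} excludes.
If $\frr=V_5$, then $\frr$ is abelian, and $d\f=0$ implies that $\f|_\frr$ is $\frs$-invariant. But $\Lambda^3V_5\cong V_3\oplus V_7$, so $\f|_\frr=0$, against Lemma \ref{obstr}.
\end{proof}

In the remaining cases we write
\[
\frs=\left(-e^{23},e^{13},-\ep\,e^{12}\right),\qquad \frk=\R e_3,
\]
where $\ep=1$ for $\frsu(2)$ and $\ep=-1$ for $\frsl(2,\R)$.

\begin{proposition}\label{PropB1}
The pairs with $\frr\cong V_3\oplus\R^2$ that admit a closed definite basic 3-form are exactly those in {\rm(B1)}. Such a form is never the differential of a basic 2-form.
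\end{proposition}
\begin{proof}
As in Lemma \ref{list}, $V_3=\langle e_4,e_5,e_6\rangle$ is an abelian ideal, and the centralizer $\frr_0=\langle e_7,e_8\rangle$ of $\frs$ acts on it by a character.
Since $\frr_0$ is abelian or centerless, $\frz\cap[\frg,\frg]=0$ and $\frh=\R e_3$. For a closed 1-form $\lambda\in\frr_0^*$ we have
\[
de^4=-e^{26}+e^{35}+\lambda\W e^4,\quad de^5=e^{16}-e^{34}+\lambda\W e^5,\quad de^6=-\ep(e^{15}-e^{24})+\lambda\W e^6.
\]
The invariant 2-forms on $C=\langle e_1,e_2,e_4,e_5\rangle$ are spanned by
\[
\sigma_1=e^{12},\qquad\sigma_2=e^{45},\qquad\sigma_3=e^{15}-e^{24},\qquad\sigma_4=e^{14}+e^{25}.
\]
Their nonzero products are $\sigma_1\W\sigma_2=e^{1245}$ and $\sigma_3^2=\sigma_4^2=-2e^{1245}$. Every basic 3-form can be written as
\begin{equation}\label{genB1}
\f=c\,e^{678}+\alpha\W\sigma_1+\beta\W\sigma_2+\gamma\W\sigma_3+\delta\W\sigma_4,
\end{equation}
where $\alpha=\alpha_6e^6+\alpha'$ with $\alpha'=\alpha_7e^7+\alpha_8e^8$, and likewise for $\beta,\gamma,\delta$. By Appendix \ref{appendix}, $\f$ is closed if and only if
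\begin{equation}\label{closedB1}
\begin{gathered}
\gamma_6=0,\qquad\beta_6\lambda=0,\qquad\beta'=2\delta_6\lambda,\qquad\delta'=\tfrac12\alpha_6\lambda,\\
d\alpha'=0,\qquad d\gamma'+\lambda\W\gamma'=\ep c\,e^{78}.
\end{gathered}
\end{equation}

Let $\f$ be closed and definite. If $\lambda=0$, then $\omega_7,\omega_8\in\langle\sigma_1,\sigma_3\rangle$. Some non-trivial combination of them is a multiple of $\sigma_1$ and has square zero, against Lemma \ref{coass}.
So we may take $\lambda=e^7$ and $de^8=a\,e^{78}$. This is the Lie algebra in (B1), with $T=-e_7$ and $Z=e_8$.
The last equation in \eqref{closedB1} becomes $c=\ep(a+1)\gamma_8$, and by Appendix \ref{appendix}
\begin{equation}\label{bB1}
b_\f(e_4,e_4)=-2\gamma_8\delta_6^2\,e^{1245678},\qquad b_\f(e_6,e_6)=-c\,\delta_6^2\,e^{1245678}.
\end{equation}
Hence $\delta_6\neq0$ and $c\gamma_8>0$, which gives $\ep(a+1)>0$. Conversely, under this inequality the form
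\[
\f=\ep(a+1)\,e^{678}+e^6\W\sigma_4+e^7\W(2\sigma_2-\sigma_1)+e^8\W\sigma_3
\]
satisfies \eqref{closedB1} and has $Q=-{\rm diag}(2,4,2)\,e^{1245}$. It is definite by \eqref{bB1} and Lemma \ref{coass} iii).

The basic 2-forms are spanned by the $\sigma_i$ and by $e^{67},e^{68},e^{78}$. By \eqref{dsigma}, their differentials have $\alpha'=0$.
If a closed definite $\f$ had $\alpha'=0$, the nonzero vector $v=\alpha_6e_6+2\delta_6(e_7-\gamma_7\gamma_8^{-1}e_8)$ would give
$\omega_v=\alpha_6^2\sigma_1+4\delta_6^2\sigma_2+2\alpha_6\delta_6\sigma_4$. Then $Q(v)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{PropB2}
The pairs with $\frr\cong U\oplus\R$ that admit a closed definite basic 3-form are exactly those in {\rm(B2)}.
\end{proposition}
\begin{proof}
Let $\xi$ span the trivial summand. Then $\frh=\R(e_3+k\xi)$, and $\xi$ is central if $k\neq0$.
The automorphism $\exp(2\pi\ad_{e_3})$ is $-1$ on $U$ and $+1$ on $\frs\oplus\R\xi$. Hence $[U,U]\subseteq\R\xi$, and $D=\ad_\xi|_U$ belongs to ${\rm End}_\frs(U)$.
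The same automorphism preserves basic forms, so every basic 3-form reads
\begin{equation}\label{genB2}
\f=\eta\W(c\,e^{12}+\Omega)+e^1\W\Omega_1+e^2\W\Omega_2,\qquad \Omega,\Omega_1,\Omega_2\in\Lambda^2U^*.
\end{equation}
Here $\eta$ is the 1-form with $\eta(\xi)=1$ that vanishes on $\frh$, $e_1$, $e_2$ and $U$. It satisfies $d\eta=\Theta+\ep k\,e^{12}$,
where the $\frs$-invariant form $\Theta\in\Lambda^2U^*$ is defined by $[x,y]=-\Theta(x,y)\xi$. We shall use Lemma \ref{coass} with $C=U$.

As an $\frs$-module, $\Lambda^2U^*=E\oplus E_0$, where $E_0$ is trivial, $E=V_5$ if $U=V_4$, and $E=V_3$ otherwise.
This splitting is orthogonal for the wedge product, which has signature $(3,3)$.
Invariance of $\f$ places $\Omega_1$ and $\Omega_2$ in the image of the action of $e_3$, and so in $E$.
By Schur's lemma $\xi$ acts on $E$ as a scalar. This scalar is $-\frac12\tr D$, because $\xi$ acts on $\Lambda^4U^*$ as $-\tr D$.

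Let $\f$ be closed and definite. Then $c\neq0$ and $\Omega^2\neq0$ by Lemma \ref{coass}.
Restricting $d\f$, $d\f(e_1,e_2,\cdot,\cdot)$ and $d\f(\xi,e_i,\cdot,\cdot)$ to $U$, we obtain
\begin{equation}\label{closedB2}
\Theta\W\Omega=0,\qquad c\,\Theta+\ep k\,\Omega+e_1\cdot\Omega_2-e_2\cdot\Omega_1=0,\qquad e_i\cdot\Omega=\xi\cdot\Omega_i\quad(i=1,2).
\end{equation}
If $k\neq0$, then $D=0$, and the last equation gives $\Omega\in E_0$. The $E_0$-component of the second is then $c\,\Theta=-\ep k\,\Omega$, and the first yields $\Omega^2=0$, a contradiction.
So $k=0$, and the $E_0$-component of the second equation gives $\Theta=0$. Thus $\frg=(\frs\oplus\R\xi)\ltimes U$, with $U$ abelian, and $\frh=\R e_3$.

It remains to see which $D$ occur. Let $\Omega_0$ span the line of $E$ fixed by $e_3$, and orient $U$ so that $\Omega_0^2>0$.
The orthogonal complement of $\Omega_0$ in $E$ is an orthogonal sum of definite planes, one for each nonzero weight of $e_3$. One of them is $E_1=\langle e_1\cdot\Omega_0,e_2\cdot\Omega_0\rangle$.
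The Casimir element $e_1^2+e_2^2+\ep e_3^2$ acts on $E=V_{2j+1}$ as $-\ep j(j+1)$, whence
\[
(e_1\cdot\Omega_0)^2+(e_2\cdot\Omega_0)^2=\ep\,j(j+1)\,\Omega_0^2.
\]
So the wedge product has sign $\ep$ on $E_1$. For every $\Omega'\in E_0$ and $t\in\R$, the form
\[
d\Omega_0+\eta\W\Omega'+t\,\eta\W e^{12}
\]
is basic and closed. Its forms $\omega_1,\omega_2$ span $E_1$, and $\omega_\xi=\Omega'-\frac12(\tr D)\,\Omega_0$ is orthogonal to $E_1$.
By Lemma \ref{coass} ii), it is definite for some $t$ as soon as $\ep\,\omega_\xi^2>0$.

Let $\ep=-1$. The negative index of $E$ is even, while that of $\Lambda^2U^*$ is three. So $E_0$ contains a form of negative square, and a large multiple of it serves as $\Omega'$, whatever $D$ is.

Let $\ep=1$. Then $E$ is positive definite and $E_0$ is negative definite. If $\tr D\neq0$, we take $\Omega'=0$.
If $\tr D=0$, the last equation in \eqref{closedB2} shows that every closed form \eqref{genB2} has $\Omega\in E_0$. Hence $Q(\xi)\leq0\leq Q(e_1)$, and the form is not definite.
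\end{proof}

\begin{proof}[Proof of the Main Theorem]
The solvable case is in Lemma \ref{structure}. For $\frh=0$, both directions follow from Theorem \ref{FR}, Lemma \ref{list} and Propositions \ref{threshold} and \ref{three}.
For $\frh\neq0$, the list is complete by Theorem \ref{PR} and Propositions \ref{PropB3}, \ref{reduction}, \ref{PropB1} and \ref{PropB2}.

Conversely, (B5) occurs by Theorem \ref{PR} and (B4) by \cite[Example 1]{Bry}; in (B4) the only proper nonzero ideal is $\C^2$, so the action is irreducible.
In (B1)--(B3) we have constructed closed definite basic forms. They define structures on simply connected homogeneous spaces, since $\frh$ generates a closed subgroup of the simply connected group with Lie algebra $\frg$.
These actions are irreducible as well: a proper transitive ideal would have codimension one, and so it would contain $[\frg,\frg]\supset\frh$.
\end{proof}

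\begin{proof}[Proof of Corollary \ref{CorTop}]
Choose an irreducible transitive group. If $\frh=0$, then $M$ is a simply connected Lie group. It is diffeomorphic to $S^3\times\R^4$ for $L_{7,1}$, and to $\R^7$ otherwise.
In (B4), and in (B1) and (B2) with $\frs=\frsl(2,\R)$, take an Iwasawa decomposition $\frs=\frh\oplus\mathfrak b$ with $\mathfrak b$ solvable.
Then $\mathfrak b\ltimes\frr$ generates a simply transitive solvable group, and $M\cong\R^7$.
In every other case, a maximal compact subgroup containing the isotropy group has orbit $S^2$, and $M\cong S^2\times\R^5$.
\end{proof}

\section{Compact locally homogeneous spaces}\label{SCpt}
A solvable Lie algebra with nilradical $\frn$ is {\em strongly unimodular} if it acts by traceless maps on each quotient $\frn^i/\frn^{i+1}$ of the descending central series of $\frn$.
We need the following two results.

\begin{theorem}[{\cite[Props.~2.1, 2.2 and Thm.~3.2]{FMR}}]\label{ThmFMR}
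There is no exact $\G_2$-structure on a strongly unimodular solvable Lie algebra, nor on the algebras $\frsl(2,\R)\oplus\frr$ in {\rm(A)}.
The simply connected Lie group with Lie algebra $L_{7,3}^{-2}$ has no lattice.
\end{theorem}

\begin{theorem}[\cite{Mos2}, see {\cite[Thm.~1.3]{Gen}}]\label{ThmMostow}
Let $\Gamma$ be a lattice in a connected Lie group. If no compact simple factor of a Levi subgroup acts trivially on the radical, then $\Gamma$ meets the nilradical in a lattice.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmCpt}]
Let $M$ be the universal cover of $N$, and let $\G$ be the identity component of $\Aut(M,\f)$, with Lie algebra $\frg$ and isotropy algebra $\frh$.
The group $\Aut(M,\f)$ is transitive with compact isotropy, so it has finitely many components. Hence $\Gamma=\pi_1(N)\cap\G$ is a cocompact lattice in $\G$, and $\frg$ is unimodular.
Choose a chain of transitive subalgebras from $\frg$ down to an irreducible one $\frg'$, each an ideal in the previous one. Then $\frg'$ is unimodular too.
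By the Main Theorem, it is solvable, or $\frsl(2,\R)\oplus\frr$, or $L_{7,3}^{-2}$, or of type (B1) or (B2) with $\frs=\frsl(2,\R)$, or of type (B4) or (B5).

We first exclude $\frg'=L_{7,3}^{-2}$. The ideal $\frp=\frsl(2,\R)\ltimes V_2$ of $\frg'$ is perfect. A perfect ideal of an ideal is an ideal, so $\frp$ is an ideal of $\frg$.
It embeds in $\frm$ and has dimension five, so $\frh$ acts faithfully on it by Lemma \ref{isot}.
As ${\rm Der}(\frp)=\mathfrak{gl}(2,\R)\ltimes\R^2$, either $\frh=0$ or $\frh$ acts as a conjugate of $\frso(2)$.
In the second case $\frg'$ has codimension one, so it is an ideal of $\frg$. The action of $\frh$ on $\frg'/\frp\cong\aff(\R)$ is trivial, since derivations of $\aff(\R)$ have real eigenvalues.
The weights on $\frm$ are then $(0,1,2)$, which is impossible. So $\frh=0$ and $\G=M$ has Lie algebra $L_{7,3}^{-2}$, against Theorem \ref{ThmFMR}.
In view of the proof of Corollary \ref{CorTop}, this establishes the description of $M$.

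Suppose now that $\f=d\beta_0$ on $N$. Pull $\beta_0$ back to $\Gamma\backslash\G$, and put
\[
\beta(X,Y)=\int_{\Gamma\backslash\G}\beta_0(X,Y)\,d\mu,\qquad X,Y\in\frg,
\]
where $\mu$ is the invariant probability measure. Left-invariant vector fields preserve $\mu$, so this averaging commutes with $d$, and $d\beta=\f$.
For $X\in\frh$ we have $\iota_X\beta=0$ and $\iota_Xd\beta=0$. Thus $\beta$ is basic, and so is its restriction to $\frg'$. We show that each possible $\frg'$ leads to a contradiction.
\begin{enumerate}[$\bullet$]
\item For $\frsl(2,\R)\oplus\frr$ and for (B1), use Theorem \ref{ThmFMR} and Proposition \ref{PropB1}.
\item In (B2) the basic 2-forms lie in $\R e^{12}\oplus\Lambda^2U^*$, and in (B4) they lie in $\Lambda^2U^*$ with $U=\C^2$.
In both cases $d\beta$ belongs to $P^*\otimes\Lambda^2U^*$, where $P$ is the complement of $U$ in $\frm$ given by $\frs\oplus\R\xi$ or by $\frsl(2,\C)$. By Lemma \ref{coass} iii), $d\beta$ is not definite.
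\item In (B5), let $\xi$ span the center of $\frg'$. The isotropy algebra fixes only the line $\R\xi$ in $\frm$, so the basic 1-form $\iota_\xi\beta$ vanishes. Hence $\iota_\xi\f=-d\iota_\xi\beta=0$.
\item If $\frg'$ is solvable, it lies in the radical $\frr$ of $\frg$, so $\frg=\frr+\frh$.
Then $[\frh,\frh]$ is a Levi factor of $\frg$, and it acts faithfully on $\frr$, since $\frm$ is a quotient of $\frr$.
Apply Theorem \ref{ThmMostow} to the preimage $\widetilde\Gamma$ of $\Gamma$ in the universal cover $\widetilde\G$.
It shows that $\widetilde\Gamma$ preserves a lattice in each $\frn^i/\frn^{i+1}$, where $\frn$ is the nilradical of $\frg$.
The character $|\det{\rm Ad}|$ of $\widetilde\G$ on this space is trivial on a cocompact subgroup, and hence trivial.
By \eqref{hn}, there is a complement $\frg''$ of $\frh\cap\frr$ in $\frr$ that contains $\frn$.
Since $[\frg,\frr]\subseteq\frn$, it is a solvable ideal with nilradical $\frn$, and $\frg=\frg''\oplus\frh$.
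So $\frg''$ is strongly unimodular and carries the exact $\G_2$-structure $d(\beta|_{\frg''})$, against Theorem \ref{ThmFMR}. \qedhere
\end{enumerate}
\end{proof}

\appendix
\section{}\label{appendix}
Here we derive \eqref{closedB1} and \eqref{bB1}. The structure equations in the proof of Proposition \ref{PropB1} give
\begin{equation}\label{dsigma}
\begin{gathered}
de^6=-\ep\sigma_3+\lambda\W e^6,\qquad d\sigma_1=0,\qquad d\sigma_2=e^6\W\sigma_4+2\lambda\W\sigma_2,\\
d\sigma_3=\lambda\W\sigma_3,\qquad d\sigma_4=2e^6\W\sigma_1+\lambda\W\sigma_4.
\end{gathered}
\end{equation}
The differential of \eqref{genB1} is therefore
\begin{align*}
d\f={}&2\ep\gamma_6\,e^{1245}+\big((\alpha_6\lambda-2\delta')\W e^6+d\alpha'\big)\W\sigma_1\\
&+\big(3\beta_6\,\lambda\W e^6+d\beta'+2\lambda\W\beta'\big)\W\sigma_2\\
&+\big(2\gamma_6\,\lambda\W e^6+d\gamma'+\lambda\W\gamma'-\ep c\,e^{78}\big)\W\sigma_3\\
&+\big((2\delta_6\lambda-\beta')\W e^6+d\delta'+\lambda\W\delta'\big)\W\sigma_4.
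\end{align*}
Separating the terms with and without $e^6$, and using $d\lambda=0$, we get \eqref{closedB1}.

Next, $\iota_{e_4}\f=-\beta\W e^5-\gamma\W e^2+\delta\W e^1$, so that
\[
\tfrac12(\iota_{e_4}\f)^2=\beta\W\gamma\W e^{25}-\beta\W\delta\W e^{15}-\gamma\W\delta\W e^{12}.
\]
The product of each of the three summands with $\f$ is $-\beta\W\gamma\W\delta\W e^{1245}$, and this is also the value of $b_\f(e_4,e_4)$.
If $\lambda=e^7$ and \eqref{closedB1} holds, then $\beta\W\gamma\W\delta=2\gamma_8\delta_6^2\,e^{678}$, which gives the first formula in \eqref{bB1}.
The second follows from Lemma \ref{coass} iii), since $\omega_6=\alpha_6\sigma_1+\delta_6\sigma_4$ has square $-2\delta_6^2\,e^{1245}$.

\begin{thebibliography}{99}
\bibitem{AlKi} D.~V.~Alekseevskii and B.~N.~Kimel'fel'd, Structure of homogeneous Riemannian spaces with zero Ricci curvature, {\em Funct. Anal. Appl.} {\bf9} (1975), 97--102.
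\bibitem{Bal} G.~Ball, Quadratic closed G$_2$-structures, {\em J. Lond. Math. Soc.} {\bf107} (2023), arXiv:2006.14155.
\bibitem{Bar} D.~Baraglia, Moduli of coassociative submanifolds and semi-flat G$_2$-manifolds, {\em J. Geom. Phys.} {\bf60} (2010), 1903--1918.
\bibitem{Bry} R.~L.~Bryant, Some remarks on G$_2$-structures, in {\em Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109.
\bibitem{CoFe} D.~Conti and M.~Fern\'andez, Nilmanifolds with a calibrated G$_2$-structure, {\em Differential Geom. Appl.} {\bf29} (2011), 493--506.
\bibitem{Don} S.~Donaldson, Adiabatic limits of co-associative Kovalev-Lefschetz fibrations, in {\em Algebra, geometry, and physics in the 21st century}, Progr. Math. {\bf324} (2017), 1--29.
\bibitem{Fer} M.~Fern\'andez, An example of a compact calibrated manifold associated with the exceptional Lie group G$_2$, {\em J. Differential Geom.} {\bf26} (1987), 367--370.
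\bibitem{FMR} A.~Fino, L.~Mart\'in-Merch\'an and A.~Raffero, Exact G$_2$-structures on compact quotients of Lie groups, {\em Ann. Mat. Pura Appl.} {\bf202} (2023), 901--925.
\bibitem{FiRa} A.~Fino and A.~Raffero, Closed G$_2$-structures on non-solvable Lie groups, {\em Rev. Mat. Complut.} {\bf32} (2019), 837--851.
\bibitem{FRS} A.~Fino, A.~Raffero and F.~Salvatore, Closed G$_2$-structures on unimodular Lie algebras with non-trivial center, arXiv:2103.11628.
\bibitem{Fre} M.~Freibert, Calibrated and parallel structures on almost Abelian Lie algebras, arXiv:1307.2542.
\bibitem{Gen} A.~Geng, When are radicals of Lie groups lattice-hereditary?, {\em New York J. Math.} {\bf21} (2015), 321--331.
\bibitem{Mos1} G.~D.~Mostow, Fully reducible subgroups of algebraic groups, {\em Amer. J. Math.} {\bf78} (1956), 200--221.
\bibitem{Mos2} G.~D.~Mostow, Arithmetic subgroups of groups with radical, {\em Ann. of Math.} {\bf93} (1971), 409--438.
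\bibitem{PoRa1} F.~Podest\`a and A.~Raffero, Homogeneous symplectic half-flat 6-manifolds, {\em Ann. Global Anal. Geom.} {\bf55} (2019), 1--15.
\bibitem{PoRa2} F.~Podest\`a and A.~Raffero, Closed G$_2$-structures with a transitive reductive group of automorphisms, {\em Asian J. Math.} {\bf25} (2021), arXiv:1911.13052.
\bibitem{Tur} P.~Turkowski, Low-dimensional real Lie algebras, {\em J. Math. Phys.} {\bf29} (1988), 2139--2144.
\end{thebibliography}

\end{document}
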